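# The sensitivity of LZ77 to many edits: two factors per edit and a square-root term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inenaga proved that $k\ge2$ edits turn a string with $z$ LZ77 factors into one with at most $3z+3k-6$ factors, with equality possible when $z=k+1$. We show that for all $k\ge z\ge3$ the worst case lies between $2k+\sqrt{k(z-2)}$ and $2k+O(\sqrt{kz}\log k)$. We determine the exact order of the second term when $z$ is fixed, and when $z$, $k$ and the length $n$ lie in a polynomial range, where it is $\sqrt{kz\log n}$. We also prove the bound $2z+O(\sqrt{kn})$ for $k\le n$, which disproves a conjecture of Bathie, Huber, Lagarde and Zemmari.

## 1. Previous work and new results

We use LZ77 with self-references, as in [2, 3]. Each factor is the longest prefix of the remaining text that has an occurrence starting earlier, followed by one more letter if there is one. Let $z(T)$ be the number of factors of $T$. An edit inserts, deletes or substitutes one letter. Throughout, $T'$ is obtained from a nonempty string $T$ by at most $k$ edits, and $z'=z(T')$. Logarithms are binary.

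**Previous results.** Write $z=z(T)$. Akagi, Funakoshi and Inenaga [1] proved $z'\le2z$ for one edit. Bathie, Huber, Lagarde and Zemmari [2] proved $z'\le3z+4k$ for substitutions. The best known bound in terms of $z$ and $k$ is due to Inenaga [3]:
$$z'\le3z+3k-6\qquad(k\ge2).$$
For $k\ge3$, his examples attaining equality have $z=k+1$. They leave open the worst case when $k$ is larger than $z$.

**New results.** Let $F(z,k)$ be the maximum of $z'$ over all $T$ with $z(T)\le z$, over arbitrary alphabets. Let $F(z,k,n)$ be the same maximum restricted to $|T|\le n$.

**Theorem 1 (upper bounds).** There is an absolute constant $C$ such that, for all $k\ge z\ge2$,
$$F(z,k)\le2k+C\sqrt{kz\cdot\min\{\log z\log k,\ (k/z)^{1/3},\ z\}}$$
and
$$F(z,k,n)\le2k+C\sqrt{kz\log(2+n/z)}.$$

**Theorem 2 (lower bounds).** There is an absolute constant $c>0$ such that, for all $k\ge z\ge3$,
$$F(z,k)\ge2k+\sqrt{k(z-2)}\qquad\text{and}\qquad F(z,k)\ge2k+c\sqrt{kz\log\bigl(2\min\{z,k/z\}\bigr)}.$$
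The examples use only substitutions and an alphabet of size $O(k)$. Their length is at most $C_0k^5$ for an absolute constant $C_0$.

Theorem 1 improves on $3z+3k-6$ whenever $k/z$ exceeds an absolute constant. Together the two theorems give the following for $k\ge z\ge3$.

1. $F(z,k)-2k$ equals $\sqrt{kz}$ up to a factor $O(\log k)$.
2. $F(z,k)=(2+o(1))k$ if and only if $k/z\to\infty$.
3. For every fixed $z$, $F(z,k)=2k+\Theta(\sqrt k)$. In particular, no bound of the form $2k+f(z)$ holds.
4. For fixed $\alpha>0$, if $k\ge z^{1+\alpha}$ and $C_0k^5\le n\le z^{1/\alpha}$, then
$$F(z,k,n)=2k+\Theta\bigl(\sqrt{kz\log n}\bigr).$$

For unrestricted length, the exact logarithmic factor remains open. When $k\ge z^{1+\alpha}$, our bounds on $F(z,k)-2k$ differ by a factor $O(\sqrt{\log k})$.

Our last result lowers the coefficient of $z$ instead.

**Theorem 3.** If $|T|=n$ and $1\le k\le n$, then $z'\le2z(T)+27\sqrt{kn}$.

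Bathie et al. [2, §1.1.2] showed that a ratio $z'/z$ close to $3$ requires $z=O(k^{3/2}\sqrt n)$. They gave examples with $z=\Omega(\sqrt{kn})$ and conjectured that their upper bound is tight. Theorem 3 shows that the correct order is $\sqrt{kn}$.

**Method and credit.** We reduce the problem to a quantity that involves no edits: the maximum number of disjoint substrings that each have fewer than $r$ earlier occurrences. Section 3 gives the reduction and Section 4 bounds this quantity.

Lemma 5 is a pointer version of Inenaga's idea of replacing a source by its latest copy [3]. Locating substrings at factor ends is the standard string-attractor argument [4]. The lower bounds use runs of increasing length, as in [3], and adapt the bit-reversal strings of Shibata and Fujie [7].

## 2. Preliminaries

Let $n=|T|$. For an interval $I\subseteq[1,n]$, write $T[I]$ for its substring. An *earlier occurrence* of $I$, with *shift* $d\ge1$, is an interval $I-d\subseteq[1,n]$ with $T[I-d]=T[I]$.

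The last position of a factor $f_i$ is its *end*, and its other positions form its *body*. A nonempty body has an earlier occurrence, and we fix one, with shift $\delta_i$. We use three standard facts.

- Every factor except possibly the last has no earlier occurrence.
- The leftmost occurrence of any nonempty substring contains a factor end. Hence $z(T)$ is at least the size of any family of disjoint intervals without earlier occurrences.
- Greedy parsing is optimal [5]. If $T$ is divided into $q$ pieces, each of which is empty or has an earlier occurrence once its last letter is removed, then $z(T)\le q$.

**Lemma 4.** There are a set $E\subseteq[1,n]$ with $|E|\le k$ and a family $\mathcal N$ of disjoint intervals such that $z'\le|\mathcal N|+k+1$, and every earlier occurrence of a member of $\mathcal N$ meets $E$.

*Proof.* Fix an alignment of $T$ and $T'$ with at most $k$ edit columns. Let $E$ consist of the positions of $T$ that are substituted, deleted, or immediately followed by an insertion. An interval missing $E$ lies in consecutive match columns, so it has an intact copy in $T'$.

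Each factor of $T'$ spans the columns from its first letter to its last, and these spans are disjoint. Discard the last factor and the at most $k$ factors whose spans contain an edit. The remaining factors are intact copies of disjoint intervals of $T$. These intervals form $\mathcal N$. If one of them had an earlier occurrence missing $E$, its factor would have an earlier occurrence in $T'$, which is impossible. ∎

A *pointer map* is a partial function $\psi$ on $\mathbb Z$ with finite domain and $\psi(x)<x$. Its *threading* $\psi^*$ has the same domain and is given by
$$\psi^*(x)=\max\bigl(\{\psi(x)\}\cup\{y<x:\psi(y)=\psi(x)\}\bigr).$$
If $\psi$ preserves letters, meaning $T[\psi(x)]=T[x]$ on its domain, then so does $\psi^*$.

Put $\psi^{\leftarrow}(x)=\psi(x+1)-1$. This operation commutes with threading. When we compare partial functions, "undefined" counts as a value.

**Lemma 5.**

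(a) Every $y$ has at most two preimages under $\psi^*$, and at most one if $y$ is not in the range of $\psi$.

(b) If pointer maps $\psi$ and $\varphi$ agree outside a set $B$, then $\psi^*$ and $\varphi^*$ differ at no more than $2|B|$ points outside $B$.

*Proof.* (a) The only possible preimages are the next point after $y$ with the same $\psi$-value as $y$, and the first point with $\psi$-value $y$.

(b) Let $x\notin B$ with $\psi(x)=\varphi(x)=u$, and suppose $y=\psi^*(x)>\varphi^*(x)$. Then $y>u$, so $\psi(y)=u$. Also $\varphi(y)\ne u$, so $y\in B$. The point $x$ is the next one after $y$ with the same $\psi$-value, so $y$ determines $x$. There are thus at most $|B|$ such $x$. The case $\varphi^*(x)>\psi^*(x)$ is symmetric. ∎

## 3. Reduction to rare intervals

Call an interval *$r$-rare* if it has fewer than $r$ earlier occurrences. Let $R_r$ be the maximum number of disjoint $r$-rare intervals in $T$.

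**Proposition 6.** For every integer $r\ge1$,
$$z'\le\Bigl(2+\frac1r\Bigr)k+1+6\sum_{j\ge1}e^{1-j}R_{jr}.$$

*Proof.* We fractionally match the members of $\mathcal N$ to points of $E$, putting load at most $1+1/r$ on each point.

**Step 1: parsing with random shifts.** For each $D\subseteq[1,n]$, fix a partition of $[1,n]$ into the minimum number $Z(D)$ of intervals, each of which is a singleton or has an earlier occurrence with shift in $D$. Assign one such shift to every interval of the partition that has one.

Now let $D$ contain each element independently with probability $1/r$. We claim that
$$\mathbb E\,Z(D)\le2\sum_{j\ge1}e^{1-j}R_{jr}.\tag{1}$$

By the usual greedy argument for intervals, some set $P_j$ of $R_{jr}$ positions meets every $jr$-rare interval. Call a maximal interval avoiding $P_1\cup\dots\cup P_j$ a *$j$-gap*. A $j$-gap has at least $jr$ earlier occurrences. The probability that none of their shifts lies in $D$ is therefore at most $(1-1/r)^{jr}\le e^{-j}$.

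Make the points of $P_1$ singletons. Then, for $j=1,2,\dots$, keep each current $j$-gap that has a shift in $D$, and split each other one by making its points of $P_{j+1}$ singletons. This process ends because $P_j=[1,n]$ once $jr\ge n$.

The expected number of singletons created is at most $\sum_je^{1-j}R_{jr}$. Since $1\in P_1$, every gap that we keep immediately follows one of these singletons. This proves (1).

**Step 2: random pointers.** For $A\subseteq\mathbb Z$ and $x\in[1,n]$, put
$$D_x=\{d\in[1,n]:x-d\in A\}.$$
Consider the interval containing $x$ in the fixed partition for $D_x$. If it is assigned a shift $d$, set $\psi_A(x)=x-d$. Leave $\psi_A$ undefined in all other cases. This pointer map preserves letters, and its range lies in $A$.

Let $A$ contain each integer independently with probability $1/r$, and define
$$p(x,d)=\Pr[\psi_A^*(x)=x-d].$$
By Lemma 5(a), for every $y$,
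$$\sum_dp(y+d,d)\le1+\Pr[y\in A]=1+\frac1r.\tag{2}$$

**Step 3: the weights vary slowly.** Let $B$ be the set of $x\in[1,n]$ that are the last point of an interval in the partition for $D_x$. Each $D_x$ is distributed as $D$, so $\mathbb E|B|=\mathbb E\,Z(D)$.

The shift set that $A+1$ gives at $x+1$ is exactly $D_x$. If $x\in[1,n]\setminus B$, then $x$ and $x+1$ lie in one interval of the partition for $D_x$, and this interval has an assigned shift. Hence $\psi_A(x)$ and $(\psi_{A+1})^{\leftarrow}(x)$ are defined and equal. Outside $[1,n]$ both maps are undefined, because position $1$ never has a pointer.

Lemma 5(b) now gives a set $B'\supseteq B$ with $|B'|\le3|B|$ such that, for $x\in[1,n]\setminus B'$, both sides of
$$\psi_{A+1}^*(x+1)=\psi_A^*(x)+1$$
are defined and equal. Put $\eta(x)=\Pr[x\in B']$. Since $A+1$ is distributed as $A$, we obtain, for $x\in[1,n]$,
$$\sum_dp(x,d)\ge1-\eta(x),\qquad\sum_d\bigl(p(x+1,d)-p(x,d)\bigr)_+\le\eta(x).\tag{3}$$
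Here $t_+=\max\{t,0\}$. Moreover $\sum_x\eta(x)\le3\,\mathbb E\,Z(D)$.

**Step 4: counting.** For $I=[a,b]$, put $p(I,d)=\min_{x\in I}p(x,d)$. Then
$$p(I,d)\ge p(b,d)-\sum_{x=a}^{b-1}\bigl(p(x+1,d)-p(x,d)\bigr)_+,$$
so (3) gives $\sum_dp(I,d)\ge1-\sum_{x\in I}\eta(x)$.

Let $I\in\mathcal N$ and $p(I,d)>0$. The pointers preserve letters, so $I-d$ is an earlier occurrence of $I$. It therefore contains some $y\in E$, and $p(I,d)\le p(y+d,d)$. The pair $(y,d)$ determines $I$, because the members of $\mathcal N$ are disjoint. Using (2),
$$|\mathcal N|-3\,\mathbb E\,Z(D)\le\sum_{I\in\mathcal N}\sum_dp(I,d)\le\sum_{y\in E}\sum_dp(y+d,d)\le\Bigl(1+\frac1r\Bigr)k.$$
Lemma 4 and (1) finish the proof. ∎

## 4. Counting rare intervals

In this section, $z\ge2$ is any integer upper bound on $z(T)$.

**Proposition 7.** For every integer $r\ge1$, the following hold with absolute constants.

(a) $R_r\le25r^2z$.

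(b) $R_r=O(rz\log(2+n/z))$.

(c) $R_r=O(rz\log z\log(rz))$.

(d) $R_r=O(rz^2)$.

### Proof of (a)

Define $\psi(x)=x-\delta_i$ on the body of each $f_i$, and let $\pi=\psi^*$. The maps $\psi$ and $\psi^{\leftarrow}$ can differ only at the last point of a body or the point just before a body. By Lemma 5(b), $\pi$ and $\pi^{\leftarrow}$ differ at no more than $6z$ points.

View each of these two maps as the parent function of a forest on $\mathbb Z$. Parents are smaller than their children, and each node has at most two children by Lemma 5(a). We count a node as its own descendant.

In any such forest, let $a$ be the lowest ancestor of $x$ with at least $r$ descendants smaller than $x$. Let $S(x)$ be the set of the $r$ smallest descendants of $a$. If there is no such ancestor, leave $S(x)$ undefined.

We claim that deleting the edge from a node $y$ to its parent changes $S(x)$ for at most $2r^2$ nodes $x$. An undefined value stays undefined. A defined value can change only in two cases.

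- The node $y\ne a$ lies on the path from $x$ to $a$. Then $x$ is among the $r$ smallest descendants of $y$, which leaves at most $r$ choices for $x$.
- The node $y$ lies in $S(x)\setminus\{a\}$. Then the whole path from $y$ to $a$ lies in $S(x)$, so there are at most $r-1$ choices for $a$. Also $x$ is among the $r$ smallest descendants of a child of $a$. This leaves at most $2r(r-1)$ choices for $x$.

This proves the claim.

Deleting at most $6z$ edges from each of our two forests makes them equal. Hence, in the forest of $\pi$, we have $S(x)=S(x+1)-1$ for all but $24r^2z$ points $x$. This forest has at most $z$ trees on $[1,n]$, so $S$ is undefined at no more than $rz$ points there.

On an interval avoiding all these exceptional points, the set $\{x-y:y\in S(x)\}$ of $r$ positive shifts is constant. Each tree carries a single letter, so the interval has $r$ earlier occurrences. Thus every $r$-rare interval contains one of at most $25r^2z$ points. ∎

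### A lemma for one scale

Let $\mathcal U$ be a set of nonempty words. Let $\nu(X)$ be the maximum number of disjoint occurrences in $X$ of words from $\mathcal U$, and write $\nu(I)=\nu(T[I])$. Then
$$\nu(X)+\nu(Y)\le\nu(XY)\le\nu(X)+\nu(Y)+1,$$
and adding a letter at either end increases $\nu$ by at most one.

**Lemma 8.** Let $s\ge1$ be an integer. Let $\mathcal I$ be a family of disjoint $r$-rare intervals inside an interval $J$, each with $s\le\nu(I)<2s$. Let $\Gamma$ be a set of positions that meets the leftmost occurrence of $T[W]$ for every interval $W\subseteq J$ containing a member of $\mathcal I$. Then $|\mathcal I|\le63r|\Gamma|+2$.

*Proof.* Group the intervals into consecutive triples, discarding at most two. Within the span of each triple, extend the middle interval $I$ to a *window* $W$ with
$$T[W]=A\,T[I]\,B,\qquad\nu(A)=\nu(B)=s.$$
The windows are disjoint, and $\nu(W)\le4s+1\le5s$.

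Choose $g\in\Gamma$ in the leftmost occurrence of $T[W]$, and split that occurrence after $g$ as $XY$. The *type* of $W$ is
$$\bigl(g,\ \lfloor\nu(X)/s\rfloor,\ \lfloor\nu(Y)/s\rfloor\bigr).$$
The last two entries sum to at most $5$, so there are at most $21|\Gamma|$ types.

Let $W_1$ and $W_2$ have the same type, and consider their leftmost occurrences. We claim that the copy of $I_2$ lies inside the copy of $W_1$. If it started further left, then $A_2$ and $X_1$ would lie disjointly inside $X_2$. This would give $\nu(X_2)\ge\nu(X_1)+s$, contradicting equality of types. If it ended further right, we would likewise get $\nu(Y_2)\ge\nu(Y_1)+s$.

Thus $T[I_2]$ occurs in $T[W_1]$. If $r+1$ windows had the same type, the middle interval of the last would have $r$ earlier occurrences. So there are at most $21r|\Gamma|$ triples. ∎

### Proof of (b)

At most $z$ disjoint intervals are longer than $n/z$. Group the other intervals by length into $O(\log(2+n/z))$ ranges $[s,2s)$. Apply Lemma 8 to each range, taking $\mathcal U$ to be the alphabet, so that $\nu$ is length, with $J=[1,n]$ and $\Gamma$ the set of factor ends. ∎

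### Proof of (c)

Take $R=R_r$ disjoint $r$-rare intervals. Discard the at most $z$ that contain a factor end. Each remaining $I$ lies in the body of some factor $f_i$. Let $L$ be the first position of $f_i$.

Suppose $I$ contains a point $L-1+j\delta_i$ with $j\ge1$, and take the least such $j$. Then $I-\delta_i,\dots,I-j\delta_i$ are earlier occurrences, so $j<r$. There are at most $r-1$ such intervals per factor, and we discard them too. Any other $I$ can be shifted by a multiple of $\delta_i$ to an occurrence inside $[L-\delta_i,L-1]$.

So, after discarding at most $rz$ intervals, each remaining $I$ lies in a factor $f_i$, and its leftmost occurrence ends in a factor $f_a$ with $a<i$.

Build a balanced binary tree on the factor indices, and identify each node with its range $Q$ of indices. Assign $I$ to the lowest common ancestor of $a$ and $i$. Fix a node $Q$, and let $\mathcal I_Q$ be the family assigned to it. Choose:

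- $\mathcal U=\{T[I]:I\in\mathcal I_Q\}$;
- $J$ to be the union of the factors in the right child of $Q$;
- $\Gamma$ to be the ends of the factors in $Q$, and of the factor just before $Q$ if there is one.

For $I\in\mathcal I_Q$ we have $1\le\nu(I)\le R$. Indeed, the leftmost occurrence of $T[I]$ lies entirely before $J$ and contains $\nu(I)$ disjoint occurrences of words of $\mathcal U$. Each of these is an earlier occurrence of an $r$-rare interval in $J$, and so is itself $r$-rare.

If $W\subseteq J$ contains a member of $\mathcal I_Q$, then the leftmost occurrence of $T[W]$ ends in a factor $f_b$ with $b\in Q$. It contains some factor end, and hence the end of $f_b$ or of $f_{b-1}$. So it meets $\Gamma$.

Applying Lemma 8 with $s=1,2,4,\dots$ gives $|\mathcal I_Q|=O(r|Q|\log(2R))$. Since $\sum_Q|Q|=O(z\log z)$, we get $R=O(rz\log z\log(2R))$. Finally, $\log(2R)=O(\log(rz))$ by (a). ∎

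### Proof of (d)

We first build a grammar for $T$ with $O(z^2)$ rules of the forms $A\to a$, $A\to BC$ and $A\to B^m$ with $m\ge2$. This is a simple variant of the factor-by-factor construction in [6].

A nonempty prefix or suffix of a symbol of height $h$ can be derived with at most $2h$ new rules and height at most $h+1$. This follows by induction. A prefix of $BC$ is a prefix of $B$, or $B$ followed by a prefix of $C$. A prefix of $B^m$ is a power of $B$ followed by a prefix of $B$. Suffixes are symmetric.

The body of $f_i$ is a prefix of a power of the length-$\delta_i$ suffix of $f_1\cdots f_{i-1}$. Appending a factor therefore increases the height by $O(1)$ and adds $O(z)$ rules, as required.

Now take a family of disjoint $r$-rare intervals, and assign each to the lowest parse-tree node containing it. Only the first $r$ nodes with a given label can receive intervals. A leaf or a node with rule $A\to BC$ receives at most one.

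For a rule $A\to B^m$, every assigned interval crosses a boundary between copies of $B$. We count these intervals in three groups.

- In the first node labelled $A$, an interval starting in the $j$th copy of $B$ has at least $j-1$ earlier occurrences. This node therefore receives at most $r$ intervals.
- Each node receives at most one interval longer than half the node. This gives at most $r$ more.
- By periodicity, any other interval occurs at least $\lfloor m/2\rfloor\ge m/3$ times in each node labelled $A$. So fewer than $3r/m$ nodes after the first receive such intervals, and each receives fewer than $m$.

Each rule thus accounts for at most $5r$ intervals. ∎

### Proof of Theorem 1

Put
$$\Lambda=\min\{\log z\log k,\ (k/z)^{1/3},\ z,\ \log(2+n/z)\},\qquad r=\Bigl\lceil\sqrt{k/(z\Lambda)}\Bigr\rceil.$$
Since $1\le\Lambda\le k/z$, we have $r\le2\sqrt{k/(z\Lambda)}$ and $rz\le2k$. If $\Lambda=(k/z)^{1/3}$, then also $r\le2\Lambda$.

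Whichever term attains the minimum, Proposition 7 gives $R_{jr}=O(j^2rz\Lambda)$ for all $j\ge1$. By Proposition 6,
$$z'\le2k+k/r+O(rz\Lambda)=2k+O\bigl(\sqrt{kz\Lambda}\bigr).\qquad∎$$

Since $\sum_jj^2e^{1-j}<5.42$, Propositions 6 and 7(a) also give the explicit bound $z'\le(2+1/r)k+820r^2z$ for every integer $r\ge1$.

## 5. Proof of Theorem 2

Put $K=k+2$, $\Delta=3K^2$ and $M=5K^4$. For integers $1\le q'<q\le K$,
$$\frac M{q'}-\frac{M+\Delta}q\ge\frac M{K^2}-\Delta=2K^2.\tag{4}$$

We will designate disjoint substrings of $T$ as *blocks*. To *cut* a block of length $\ell\ge M$ into $q\le k+1$ *parts*, substitute fresh letters at $q-1$ of its positions. Each fresh letter is used only once in $T'$.

Choose these positions so that the $q$ remaining parts have strictly increasing lengths, each within $K$ of the *nominal length* $\ell/q$. To do so, take $q$ consecutive integers and add one to some of the largest, so that the sum is $\ell-q+1$.

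Suppose we cut $b$ blocks using exactly $k$ substitutions, and no part has an earlier occurrence in $T'$. The $k$ fresh letters and the $k+b$ parts are then disjoint intervals without earlier occurrences. Hence
$$z'\ge2k+b.\tag{5}$$

### The first bound

Let $w=z-2$, and let $t$ be the largest integer with $wt(t-1)/2\le k$. Then $t\ge2$ and $t^2\ge t(t+1)/2>k/w$. With distinct letters $a_1,\dots,a_w,\#$, take
$$T=(a_1^Ma_2^M\cdots a_w^M\#)^t.$$
The first period takes $w+1$ factors and the rest takes one, so $z(T)\le z$.

Let the runs $a_i^M$ be the blocks. Cut each block in the $j$th period into $t+1-j$ parts. Spend any unused substitutions on increasing the number of parts of the very first block.

By (4), each part is longer than all earlier runs of its letter in $T'$. So (5) gives
$$z'\ge2k+wt\ge2k+\sqrt{k(z-2)}.$$
Since $wt\le2k$, the length is $O(k^5)$.

### The second bound

Let $\mu=\min\{z,k/z\}$. If $\mu<64$, the first bound suffices. Otherwise put $h=\lfloor(\log\mu)/6\rfloor$ and $m=4^h$, so that $m\le z^{1/3}\le z/16$. Let $w$ be the largest multiple of $m$ not exceeding $z/7$. Then $w\ge z/14$. Put
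$$t=\Bigl\lfloor\sqrt{k/(5(h+1)w)}\Bigr\rfloor.$$
We have $t\ge m$, because $5(h+1)wm^2\le32^hz\le\mu z\le k$.

**The string.** Let $\rho(i)$ be the number obtained by reversing the $2h$ bits of $i\bmod m$. For $0\le v<m$, define the *version*
$$V_v=a_0^{\ell_0}a_1^{\ell_1}\cdots a_{w-1}^{\ell_{w-1}}\#,\qquad\ell_i=\begin{cases}M+\Delta&\text{if }\rho(i)<v,\\M&\text{otherwise.}\end{cases}$$
For $s\in\{1,4,16,\dots,m\}$, let $U_s=V_0V_{m/s}V_{2m/s}\cdots V_{(s-1)m/s}$. Take
$$T=(V_0V_1\cdots V_{m-1})\;U_1^t\,U_4^t\cdots U_m^t.$$
Call the parenthesized prefix the *header*, and call $U_s^t$ *stage $s$*. There are at most $3mt$ versions in $T$, and $3mtw\le k$. Hence $|T|=O(k^5)$.

**The number of factors.** The version $V_0$ takes $w+1$ pieces. The version $V_{v+1}$ arises from $V_v$ by lengthening $w/m$ runs. Splitting each of these runs after $M$ letters writes $V_{v+1}$ as $w/m+1$ substrings of $V_v$. So the rest of the header takes at most $2w$ pieces.

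Stage $s$ takes at most $s+1$ pieces, for a total of at most $3m$. Therefore $z(T)\le7w\le z$.

**The edits.** In the header, each run of a letter $a_i$ in $V_v$ is a block, cut into $3t-v>2t$ parts.

In stage $s$, divide each version, without its final $\#$, into blocks of $s$ consecutive runs. In the $j$th copy of $U_s$, cut every block into $2t+1-j$ parts.

Each stage has $wt$ blocks. The number of substitutions used is at most
$$3tmw+2(h+1)wt^2\le5(h+1)wt^2\le k.$$
Again, spend the remainder on the very first block.

In stage $s$, every block of $V_{um/s}$ has length exactly $sM+u\Delta$. Indeed, $\lfloor\rho(i)s/m\rfloor$ is the reversal of the lowest $\log s$ bits of $i$. It takes each value in $\{0,\dots,s-1\}$ once in each block, so exactly $u$ runs of the block are lengthened.

**No part occurs earlier.** In the header and stage $1$, the blocks are runs with lengths in $[M,M+\Delta]$. The number of parts strictly decreases from each run of $a_i$ to the next. By (4), each part there is longer than all earlier runs of its letter in $T'$.

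Now let $P$ be a part in stage $s\ge4$. An earlier occurrence of $P$ contains neither $\#$ nor a fresh letter, so it lies within one version. There are two cases.

*The occurrence lies in stage $s$.* Different blocks of a version use disjoint sets of letters. So the occurrence lies within an earlier part of a block that uses the same letters as the block of $P$. The parts of these blocks have strictly increasing lengths, for the following reasons.

- Within one block, this holds by construction.
- From one version to the next in a copy of $U_s$, the nominal length grows by at least $\Delta/K>2K$.
- From one copy of $U_s$ to the next, the nominal length grows by at least $2sK^2>2K$, by (4).

The earlier part is therefore too short to contain $P$.

*The occurrence lies before stage $s$.* Every block there contains a fresh letter, so the occurrence lies within at most two parts. Each of these has nominal length at most $(s/4)(M+\Delta)/(t+1)$, whereas $P$ has nominal length at least $sM/(2t)$. By (4), the length of $P$ exceeds the total length of the two parts by at least
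$$\frac s2\Bigl(\frac Mt-\frac{M+\Delta}{t+1}\Bigr)-3K\ge sK^2-3K>0.$$
This is again impossible.

Inequality (5) now gives
$$z'-2k\ge(h+1)wt\ge\tfrac12\sqrt{(h+1)wk/5}=\Omega\bigl(\sqrt{kz\log(2\mu)}\bigr).\qquad∎$$

## 6. Proof of Theorem 3

Let $z=z(T)$, and take $E$ and $\mathcal N$ from Lemma 4. At most $z$ members of $\mathcal N$ contain a factor end. The others lie in bodies.

Consider a nonempty body $B_i$ that misses $E$. If $B_i-\delta_i$ also misses $E$, then $B_i$ contains no member of $\mathcal N$. Otherwise, choose a point $y\in E\cap(B_i-\delta_i)$ and assign $B_i$ to $y$. Split $B_i$ after position $y+\delta_i$ into a left and a right side.

Call $B_i$ a *left record* if its left side is longer than that of every earlier body assigned to $y$. Define *right records* likewise.

The left sides assigned to $y$ are copies of substrings ending at $y$. The right sides are copies of substrings starting at $y+1$. So if $B_i$ is neither kind of record, each of its sides occurs in an earlier body missing $E$. Neither side can then contain a member of $\mathcal N$, and $B_i$ contains at most one.

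Let $t_y$ be the number of left records assigned to $y$. The $j$th of these bodies has length at least $j$, so $\sum_yt_y^2\le2n$. By Cauchy–Schwarz, there are at most $\sqrt{2kn}$ left records. The same bound holds for right records.

Call a body *hard* if it meets $E$ or is a record. The number $H$ of hard bodies satisfies $H\le k+\sqrt{8kn}$. The other bodies contain at most $z$ members of $\mathcal N$ in total.

Define $\psi(x)=x-\delta_i$ on the hard bodies only, and let $\pi=\psi^*$. The maps $\psi$ and $\psi^{\leftarrow}$ differ at no more than $2H$ points. By Lemma 5(b), $\pi$ and $\pi^{\leftarrow}$ differ at no more than $6H$ points.

If a member of $\mathcal N$ lies in a hard body and avoids these points, then $\pi$ translates it to an earlier occurrence, which meets $E$. By Lemma 5(a), there are at most $2k$ such members. Thus $|\mathcal N|\le2z+6H+2k$. Since $1\le k\le n$, Lemma 4 gives
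$$z'\le2z+9k+1+6\sqrt{8kn}\le2z+27\sqrt{kn}.\qquad∎$$

## References

[1] T. Akagi, M. Funakoshi, S. Inenaga. Sensitivity of string compressors and repetitiveness measures. *Information and Computation* 291, 2023. arXiv:2107.08615.

[2] G. Bathie, P. Huber, G. Lagarde, A. Zemmari. The $k$-bit sensitivity of LZ77. arXiv:2602.19649, 2026.

[3] S. Inenaga. Tight bounds on the sensitivity of LZ77 under $k$ edits. arXiv:2611.39263, 2026.

[4] D. Kempa, N. Prezza. At the roots of dictionary compression: string attractors. *STOC*, 2018.

[5] A. Lempel, J. Ziv. On the complexity of finite sequences. *IEEE Transactions on Information Theory* 22, 1976.

[6] W. Rytter. Application of Lempel–Ziv factorization to the approximation of grammar-based compression. *Theoretical Computer Science* 302, 2003.

[7] H. Shibata, Y. Fujie. Sensitivity and size relationships of the Lempel–Ziv factorization. arXiv:2608.03351, 2026.
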